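# A short computation of the minimal components of the Mayr–Meyer ideals

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification:* 13P05, 13P10, 13F65.
*Key words and phrases:* Mayr–Meyer ideals, minimal components, ideal membership, degree bounds.

Hermann [H] bounded the degrees of the coefficients needed to express a member of a polynomial ideal in terms of given generators. Her bound is doubly exponential in the number of variables, and the ideals of Mayr and Meyer [MM] show that such growth cannot be avoided. Bayer and Stillman [BS] found the same growth in the syzygies of these ideals, and Koh [K] reproduced it with quadrics.

Bayer, Huneke and Stillman wanted to know which part of the primary decomposition is responsible. Swanson treated the smallest ideal of the family in [S1] and the others in [S2]. In [S2] she found all the minimal components and computed their intersection. She then showed that the membership problem which is hard for the Mayr–Meyer ideal is easy for this intersection. The embedded primes are studied in her papers [S3] and [S4].

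This paper gives a shorter proof of these results of [S2]. Most of the work there is a long chain of ideal intersections, through which generators depending on all levels of the construction have to be carried. We intersect in a different order. Three components meet in the ideal generated by twelve of the original generators and one monomial. The next step is a calculation in four variables. All the remaining components are then attached at once through one more monomial. The resulting formula also bounds the membership problem for *every* element of the intersection, whereas [S2] treats one element.

The list of components, the idea of factoring out the monomial $fc_{02}$, and the identity behind Theorem 2.4 come from [S2]. Isolating components by localization is standard, particularly for binomial ideals [ES]. No result of [S1]–[S4] is assumed, and no computer calculation is used.

We follow the definitions of [S2]. Let $n,d\ge 2$ and let $k$ be an algebraically closed field. Write $d=d'\ell$, where $\ell$ is the largest power of the characteristic that divides $d$, with $\ell=1$ in characteristic zero. The indices $i,j$ run through $1,2,3,4$ unless another range is given. Put
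$$R=k[s,f,b_{ri},c_{ri}\mid 0\le r<n],\qquad S=R[s_1,f_1,\dots,s_n,f_n].$$
With $s_0=s$, $f_0=f$ and $b_{ni}=c_{ni}=1$, the Mayr–Meyer ideal $J_l\subseteq S$ is generated by the $H_{0i}=c_{0i}(s-fb_{0i}^d)$ and, for $0\le r<n$, by
$$
\begin{aligned}
H_{r+1,1}&=s_{r+1}-s_rc_{r1}, & H_{r+1,2}&=f_{r+1}-s_rc_{r4},\\
H_{r+1,3}&=f_rc_{r1}-s_rc_{r2}, & H_{r+1,4}&=f_rc_{r4}-s_rc_{r3},\\
H_{r+1,5}&=s_r(c_{r3}-c_{r2}), & H_{r+1,6}&=f_r(c_{r2}b_{r1}-c_{r3}b_{r4}),\\
H_{r+1,6+i}&=f_rc_{r2}c_{r+1,i}(b_{r2}-b_{r+1,i}b_{r3}).
\end{aligned}
$$
The first subscript of a generator is called its level. The element $s_n-f_n$ lies in $J_l$, but expressing it in these generators requires coefficients of degree doubly exponential in $n$ ([MM], [BS], [K]). This lower bound motivates the results below and is not used in their proofs.

Factoring out all the $H_{r1},H_{r2}$ identifies a quotient of $S$ with $R$. For $r\ge1$ it sends $s_r$ and $f_r$ to
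$$\bar s_r=sc_{01}\cdots c_{r-1,1},\qquad \bar f_r=sc_{01}\cdots c_{r-2,1}c_{r-1,4}.$$
Write $h$ in place of $H$ for the images of the other generators, and let $J\subseteq R$ be the ideal they generate. Primary decompositions of $J$ and $J_l$ correspond, so we work with $J$. Let $J'\subseteq J$ be generated by the twelve generators of levels $0$ and $1$, and let $M$ be the intersection of the minimal components of $J$.

We use four standard facts about ideals in a polynomial ring.

**Facts:**

**0.1:** If $I\subseteq Q$, then $(I+I')\cap Q=I+(I'\cap Q)$.

**0.2:** If $I\subseteq Q$ and $t$ is a non-zerodivisor modulo $Q$, then $(I+(t))\cap Q=I+tQ$.

**0.3:** If $I$ and $I'$ are generated by polynomials in disjoint sets of variables, then $I\cap I'=II'$.

**0.4:** Suppose that $q$ has no embedded primes, that $t$ is a non-zerodivisor modulo $q$, and that $JR_t=qR_t$. Then the primary components of $q$ are exactly those minimal components of $J$ whose radicals do not contain $t$.

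Section 1 finds the $n(d')^2+20$ minimal components (Proposition 1.5). Section 2 computes $M$ (Theorem 2.2) and proves the degree bounds (Theorems 2.4 and 2.5).

## 1. The minimal components, by localization

Abbreviate
$$b_i=b_{0i},\qquad c_i=c_{0i},\qquad x_i=c_{1i},\qquad y_i=b_{1i},$$
$$\Delta=c_2b_1-c_3b_4,\qquad e=b_1^d-b_2^d,\qquad g=b_3^d-b_2^d,\qquad z_i=x_iy_i^d.$$
The first five ideals that we need are
$$
\begin{aligned}
p_0&=(c_1,c_2,c_3,c_4), \qquad p_{-1}=(s,f),\\
p_{-2}&=(s,c_1,c_2,c_4,b_3^d,b_4), \qquad p_{-3}=(s,c_1,c_4,b_2,b_3,\Delta),\\
p_{-4}&=\bigl(s,c_1,c_3,c_4,b_1,b_2^d,\ x_i(b_2-y_ib_3),\ z_i,\ x_ix_j(y_i-y_j)\bigr).
\end{aligned}
$$
Here $p_0,p_{-1},p_{-3}$ are prime and $p_{-2}$ is primary. For $\Lambda\subseteq\{1,2,3,4\}$ put
$$K_\Lambda=(s,c_1,c_3,c_4,b_1,b_2^d)+(b_2-y_ib_3,\ y_i^d,\ y_i-y_j\mid i,j\in\Lambda),$$
$$p_{-4\Lambda}=K_\Lambda+(x_i\mid i\notin\Lambda).$$

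Next, for $1\le r<n$ let
$$C_r=(c_{r1},\dots,c_{r4}),\qquad D_r=(c_{r1}-c_{ri}\mid i=2,3,4),$$
and let $C_n=0$. Put
$$
\begin{aligned}
B_1&=(b_2-y_1b_3,\ y_1-y_i,\ y_1^d-1),\qquad B_r=(b_{ri}-1)\quad(2\le r<n),\\
A_1&=(s-fb_2^d,\ c_1-c_2b_2^d,\ c_4-c_1,\ c_3-c_2,\ b_4-b_1,\ e,\ g),\\
A_{r+1}&=A_r+D_r+B_r .
\end{aligned}
$$
For $1\le r\le n$ define
$$p_r=A_r+C_r,\qquad T_r=p_r\cap\cdots\cap p_n .$$
Finally, for $d'$th roots of unity $\alpha,\beta$, let
$$p_{1\alpha\beta}=p_1+(b_1^\ell-\alpha b_3^\ell,\ b_2^\ell-\beta b_3^\ell),\qquad
p_{r\alpha\beta}=p_r+(b_1^\ell-\alpha b_3^\ell,\ y_1^\ell-\beta)\quad(r\ge2).$$

**Lemma 1.1:**

1. *The ideal $p_{-4}$ is the intersection of the sixteen $p_{-4\Lambda}$. These are primary of height $10$, with distinct radicals. The elements $f,c_2,b_3$ are non-zerodivisors modulo $p_{-4}$.*
2. *For $r\ge1$, the ideal $p_r$ is the intersection of the $(d')^2$ ideals $p_{r\alpha\beta}$. These are primary with distinct radicals, of height $7r+4$ if $r<n$ and $7n$ if $r=n$. The elements $s,f,c_2,b_3,y_1$ and $c_{11},\dots,c_{r-1,1}$ are non-zerodivisors modulo $p_r$.*
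3. *There are no containments among the $n(d')^2$ radicals in (2).*

*Proof:* (1) All these ideals are graded by the exponents of $x_1,\dots,x_4$. Let $x^a$ be a monomial in these variables with support $\Gamma$, and let $\phi$ be a polynomial not involving them. Then $\phi x^a\in p_{-4}$ exactly when $\phi\in K_\Gamma$. Also $\phi x^a\in p_{-4\Lambda}$ exactly when $\Gamma\not\subseteq\Lambda$ or $\phi\in K_\Lambda$. As $K_\Lambda$ increases with $\Lambda$, the decomposition follows.

Eliminating nine variables shows that $R/p_{-4\Lambda}$ is a polynomial ring over $k[\tau]/(\tau^d)$. Here $\tau=b_2$ if $\Lambda=\emptyset$, and otherwise $\tau=y_i$ with $i\in\Lambda$. Its variables include $f,c_2,b_3$ and the $x_i$ with $i\in\Lambda$. This proves (1).

(2) Eliminating $7r+2$ variables ($7n-2$ if $r=n$) shows that $R/p_r$ is a polynomial ring over
$$\frac{k[b_1,b_2,b_3]}{(b_1^d-b_3^d,\ b_2^d-b_3^d)}\quad(r=1),\qquad\quad \frac{k[b_1,y_1,b_3]}{(b_1^d-b_3^d,\ y_1^d-1)}\quad(r\ge2).$$
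Its variables include $f,c_2,c_{11},\dots,c_{r-1,1}$, and also the $b_{ri}$ if $r<n$.

The rings $R/p_r$ and $R/p_{r\alpha\beta}$ are free over $k[b_3]$, so we may check the claims after inverting $b_3$. Put $u=b_1/b_3$ and $v=b_2/b_3$, noting that $v=y_1$ when $r\ge2$. Each displayed ring becomes the Laurent polynomial ring in $b_3$ over
$$k[u,v]/(u^d-1,v^d-1)=\prod_{\alpha,\beta}k[u,v]/(u^\ell-\alpha,v^\ell-\beta).$$
The factors are Artinian local rings, which gives the decomposition and the heights. The claim about non-zerodivisors follows, since $s\equiv fb_3^d$ and $y_1$ is a variable or a unit.

(3) For a fixed $r$ the radicals have the same height. If $r<r'$, then $c_{r1}\in p_r$ is a non-zerodivisor modulo $p_{r'}$, and $b_{r1}-b_{r2}\in p_{r'}$ is a non-zerodivisor modulo $p_r$. ∎

The next lemma is a variant of [S2, Lemma 2.1]. Intersecting from the top level down makes it immediate.

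**Lemma 1.2:** *For $r<n$ we have $T_r=A_r+D_r+c_{r1}T_{r+1}$. Consequently, for $1\le r\le n$,*
$$T_r=A_r+\sum_{j=r}^{n-1}c_{r1}\cdots c_{j-1,1}\,(D_j+c_{j1}B_j).$$

*Proof:* We have $p_r=A_r+D_r+(c_{r1})$ and $A_r+D_r\subseteq T_{r+1}$. Since $c_{r1}$ is a non-zerodivisor modulo $T_{r+1}$, Fact 0.2 gives the recursion. Iterate it, starting from $T_n=A_n$. ∎

**Lemma 1.3:** *The ideal $J$ lies in $T_1$, and the two ideals agree after $sc_2$ is inverted.*

*Proof:* Fix $r\ge1$ and work modulo $p_r$. The $h_{0i}$ and $h_{13},\dots,h_{16}$ lie in $A_1$, and the $h_{1,6+i}$ lie in both $C_1$ and $B_1$. So all of these vanish. For $1\le j<r$ we have $\bar f_j=\bar s_j$, and neither $c_{ji}$ nor $b_{ji}$ depends on $i$. Hence $h_{j+1,3},\dots,h_{j+1,6}$ vanish, and $h_{j+1,6+i}$ is a multiple of $c_{j+1,i}(1-b_{j+1,i})=0$. The generators of level greater than $r$ lie in $C_r$. Thus $J\subseteq T_1$.

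Now work in $(R/J)_{sc_2}$. From $h_{02}$ we get $s=fb_2^d$, so $f$ and $b_2$ are units. Then $h_{15},h_{13},h_{14},h_{16},h_{01},h_{03}$ give in turn
$$c_3=c_2,\quad c_1=c_2b_2^d,\quad c_4=c_1,\quad b_4=b_1,\quad e=0,\quad g=0.$$
So $A_1=0$, and $c_1,b_3$ are units. Put $w_r=c_{11}\cdots c_{r1}$ and $w_0=1$, so that $\bar s_r$ is a unit times $w_{r-1}$. By Lemma 1.2 it remains to show that $w_{r-1}D_r=0$ and $w_rB_r=0$ for $1\le r<n$.

We have $\bar f_1=\bar s_1$. If $\bar f_r=\bar s_r$, then $h_{r+1,3},h_{r+1,4},h_{r+1,5}$ give $\bar s_rD_r=0$, and hence $\bar f_{r+1}=\bar s_{r+1}$. By induction all the $w_{r-1}D_r$ vanish.

The $h_{1,6+i}$ now give $x_1y_i=x_1b_2/b_3$. As $(b_2/b_3)^d=1$, it follows that $w_1B_1=0$. Suppose that $w_rB_r=0$ and $r+1<n$. Then $h_{r+1,6+i}$ gives $w_{r+1}b_{r1}(1-b_{r+1,i})=0$. Multiplying by $b_{r1}^{d-1}$ and using $b_{r1}^d-1\in B_r$, we get $w_{r+1}B_{r+1}=0$. ∎

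Identities similar to the following one appear in [S3, Section 3].

**Lemma 1.4:** $p_{-2}\cap p_{-1}\cap p_0=J'+(fc_2)$.

*Proof:* The left side is the monomial ideal
$$sp_0+f\,(c_1,c_2,c_4,c_3b_3^d,c_3b_4),$$
which contains $fc_2$ and the twelve generators of $J'$. Conversely, work modulo $J'+(fc_2)$. The generators $h_{02},h_{15},h_{13},h_{14},h_{01},h_{04},h_{03},h_{16}$ show in turn that
$$sc_2,\quad sc_3,\quad fc_1,\quad fc_4,\quad sc_1,\quad sc_4,\quad fc_3b_3^d,\quad fc_3b_4$$
vanish. ∎

**Proposition 1.5:** *The minimal components of $J$ are $p_0,p_{-1},p_{-2},p_{-3}$, the $p_{-4\Lambda}$, and the $p_{r\alpha\beta}$. In particular, $J$ has $n(d')^2+20$ minimal primes, and $M=p_{-4}\cap\cdots\cap p_n$.*

*Proof:* We apply Fact 0.4 to six pairs $(q,t)$.

| $q$ | $t$ |
|---|---|
| $T_1$ | $sc_2$ |
| $p_0$ | $\prod_i(s-fb_i^d)$ |
| $p_{-1}$ | $(c_2-c_3)\,c_1$ |
| $p_{-2}$ | $(c_2-c_3)\,fc_3b_2$ |
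| $p_{-3}$ | $(c_2-c_3)\,fc_2x_1x_2(y_1-y_2)$ |
| $p_{-4}$ | $(c_2-c_3)\,fc_2b_3$ |

In each row $q$ has no embedded primes and $t$ is a non-zerodivisor modulo $q$. This follows from Lemma 1.1 for $T_1$ and $p_{-4}$, and by inspection otherwise.

The equality $JR_t=qR_t$ is Lemma 1.3 in the first row. In the second row it follows from $J\subseteq p_0$ and the form of the $h_{0i}$. In the other four rows $h_{15}$ puts $s$ in $JR_t$, so we may replace $J$ by
$$J+(s)=(s)+f\,\bigl(c_1,\ c_4,\ c_2b_2^d,\ c_3b_3^d,\ \Delta,\ c_2x_i(b_2-y_ib_3)\bigr).\tag{$*$}$$
This ideal lies in each of $p_{-1},\dots,p_{-4}$. For the reverse inclusions, work modulo $(*)$.

- Inverting $c_1$ gives $f=0$, so $p_{-1}=0$.
- Inverting $fc_3b_2$ gives $c_1=c_4=c_2=b_3^d=b_4=0$, so $p_{-2}=0$.
- Inverting $fc_2x_1x_2(y_1-y_2)$ gives $c_1=c_4=\Delta=0$ and $b_2=y_1b_3=y_2b_3$. Hence $b_2=b_3=0$ and $p_{-3}=0$.
- Inverting $fc_2b_3$ gives $c_1=c_4=b_2^d=c_3=b_1=0$ and $x_iy_i=x_ib_2/b_3$. Hence $z_i=x_ix_j(y_i-y_j)=0$ and $p_{-4}=0$.

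Thus every listed ideal is a minimal component of $J$. Their radicals are distinct by Lemma 1.1 and a comparison of heights, except that $p_{-2}$ and $p_{-3}$ have equal height and are distinguished by $c_2$.

To see that the list is complete, we show that every prime $P\supseteq J$ contains one of the six ideals $q$. If $fc_2\in P$, use Lemma 1.4. If neither $fc_2$ nor $s$ is in $P$, use Lemma 1.3. Otherwise $s\in P$ and $fc_2\notin P$, so $(*)$ puts $c_1,c_4,b_2,\Delta$ in $P$. If $b_3\in P$, then $P\supseteq p_{-3}$. If $b_3\notin P$, then $P\supseteq p_{-4}$ by the last item above. ∎

The table summarizes the result.

| component | number | height | prime? |
|---|---|---|---|
| $p_0$ | $1$ | $4$ | yes |
| $p_{-1}$ | $1$ | $2$ | yes |
| $p_{-2}$ | $1$ | $6$ | no |
| $p_{-3}$ | $1$ | $6$ | yes |
| $p_{-4\Lambda}$ | $16$ | $10$ | no |
| $p_{r\alpha\beta}$, $1\le r<n$ | $(n-1)(d')^2$ | $7r+4$ | exactly when $\ell=1$ |
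| $p_{n\alpha\beta}$ | $(d')^2$ | $7n$ | exactly when $\ell=1$ |

The minimal primes are obtained by replacing $d$ with $1$ in $p_{-2}$ and $p_{-4\Lambda}$, and $\ell$ with $1$ in the $p_{r\alpha\beta}$ (which permutes the labels $\alpha,\beta$). In the arXiv version of [S2], Proposition 1.3 says that the components in the last two rows are prime in every characteristic. This requires $\ell=1$. The two theorems of that paper use the ideals $p_r$ and are unaffected.

## 2. The minimal components do not cause the doubly exponential behavior

By Lemma 1.4, the components $p_{-2},p_{-1},p_0$ contribute only a factor $fc_2$ to the computation of $M$. The only real calculation concerns $p_{-4}\cap p_{-3}\cap p_1$, and it does not depend on $n$. Put
$$
\begin{aligned}
G&=\bigl(s-fb_2^d,\ c_1-c_2b_2^d,\ c_4-c_2b_2^d,\ \Delta,\ x_i(b_2-y_ib_3)\bigr),\\
N&=(b_2^d)+(b_2,b_3)(c_3,b_1).
\end{aligned}
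$$
The ideal $G$ lies in $p_{-4}$, $p_{-3}$ and $p_1$. Moreover $fc_2G\subseteq J'$, because
$$f(c_1-c_2b_2^d)=h_{13}+h_{02},\qquad f(c_4-c_2b_2^d)=h_{14}+h_{15}+h_{02},$$
and the other generators are accounted for by $h_{02}$, $h_{16}$ and $h_{1,6+i}$.

**Lemma 2.1:**
$$p_{-4}\cap p_{-3}\cap p_1=G+b_3(z_1,\dots,z_4)+Np_1+(b_2,b_3)e+(c_3,b_1)g.$$

*Proof:* Let $Y=(c_3,b_1,z_i,x_ix_j(y_i-y_j))$ and $Z=(s,c_1,c_4,b_2,b_3)$. Then
$$p_{-4}=G+(b_2^d)+Y,\qquad p_{-3}=(\Delta)+Z\supseteq G+(b_2^d),\qquad \Delta\in Y.$$
Fact 0.1, used twice, and Fact 0.3 give
$$p_{-4}\cap p_{-3}=G+(b_2^d)+YZ=G+(b_2^d)+(b_2,b_3)Y .$$
Modulo $G$ we have $b_2x_i=b_3x_iy_i$, and therefore $b_3x_ix_j(y_i-y_j)=0$. So
$$p_{-4}\cap p_{-3}=G+b_3(z_1,\dots,z_4)+N.$$
The first two summands lie in $p_1$. By Fact 0.1 it now suffices to prove that
$$N\cap p_1=Np_1+(b_2,b_3)e+(c_3,b_1)g .$$

The right side clearly lies in the left. Let $\sigma$ be the substitution
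$$s\mapsto fb_2^d,\qquad c_1,c_4\mapsto c_3b_2^d,\qquad c_2\mapsto c_3,\qquad b_4\mapsto b_1,\qquad x_i\mapsto0.$$
It is congruent to the identity modulo $p_1$, maps $p_1$ into $(e,g)$, and fixes the generators of $N$. Hence for $\phi\in N\cap p_1$ we have $\phi-\sigma(\phi)\in Np_1$, and $\sigma(\phi)=ae+a'g\in N$ for some $a,a'\in R$.

Both $(b_2,b_3)$ and $(c_3,b_1,b_2^d)$ contain $N$. Reducing modulo the first gives $ab_1^d\equiv0$, so $a\in(b_2,b_3)$. Reducing modulo the second gives $a'b_3^d\equiv0$, so $a'\in(c_3,b_1,b_2^d)$. Since $b_2^dg\in Np_1$, the lemma follows. ∎

**Theorem 2.2:** *Let $m=fc_2b_3z_1$ and*
$$I=J'+fc_2\Bigl(NT_1+(b_2,b_3)e+(c_3,b_1)g+b_3(z_2-z_1,\ z_3-z_1,\ z_4-z_1)\Bigr).$$
*Then $p_{-4}\cap\cdots\cap p_1=I+(m)$, and the intersection of all the minimal components of $J$ is*
$$M=I+mT_2 .$$

*Proof:* The element $fc_2$ is a non-zerodivisor modulo $p_{-4}\cap p_{-3}\cap p_1$, and this ideal contains $J'$. By Lemma 1.4 and Fact 0.2,
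$$p_{-4}\cap\cdots\cap p_1=J'+fc_2\,(p_{-4}\cap p_{-3}\cap p_1).$$
By Lemma 1.2, $p_1=T_1+(x_1)$ and $z_1-x_1\in T_1$, so $p_1=T_1+(z_1)$. Also
$$Nz_1\subseteq(b_2,b_3)z_1\subseteq G+(b_3z_1).$$
Thus $Np_1$ may be replaced by $NT_1$ in Lemma 2.1. As $fc_2G\subseteq J'$, this gives the first equality.

The ideal $T_2$ contains $J'$, $T_1$, $e$, $g$ and the $z_i-z_1$, so it contains $I$. By Lemma 1.1, $m$ is a non-zerodivisor modulo $T_2$. Fact 0.2 gives $M=(I+(m))\cap T_2=I+mT_2$. ∎

**Remark 2.3:** Swanson's presentation of $M$ in [S2, Theorem 2.2] can be recovered as follows. Put
$$D_0=(c_4-c_1,\ c_3-c_2,\ c_1-c_2b_1^d),\qquad V=(s-fb_1^d,\ b_1-b_4)+D_0+D_1 .$$
Obtain $T_1^*,T_2^*$ from the formulas for $T_1,T_2$ by replacing $A_1$ with $(s-fb_1^d,b_1-b_4,g)+D_0$. Then $T_r=T_r^*+(e)$ for $r=1,2$. Her formula reads $M=J+sD_0+fc_2W$, where
$$
\begin{aligned}
W={}&b_2(c_3,b_1)V+(c_3b_3,b_2^d)T_1+b_1b_3T_1^*+b_3z_1T_2^*\\
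&+(b_2,b_3)e+(c_3,b_1,z_1)g+\bigl(c_3b_2(e-g),\ b_3(z_i-z_1)\bigr).
\end{aligned}
$$
Apart from $J$, the only terms not visibly in $I+mT_2$ are $sD_0$ and $fc_2z_1g$. Both lie in each of $p_{-4},\dots,p_n$, hence in $M$.

Conversely, since $b_3e\in W$, the stars may be dropped. It then remains to check that $b_2(c_3,b_1)T_1\subseteq G+W$. This follows from
$$T_1=V+(e,g)+x_1T_2,\qquad b_2x_1T_2\subseteq G+b_3x_1T_2\subseteq G+b_3T_1.$$

Let $\mathcal G$ be the generating set of $M$ obtained by multiplying out the formula of Theorem 2.2, using the generators of $T_1$ and $T_2$ in Lemma 1.2. Those generators have degree at most $n+d-1$. So $\mathcal G$ has $O(n)$ elements, each of degree at most $n+2d+3$. Together with the $H_{r1},H_{r2}$, it generates the intersection of the minimal components of $J_l$.

The image of $s_n-f_n$ in $R$ is $sc_1c'$, where
$$c'=c_{11}\cdots c_{n-2,1}(c_{n-1,1}-c_{n-1,4}).$$
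We can now prove the main conclusion of [S2].

**Theorem 2.4:** *The element $sc_1c'$ is a combination of four members of $\mathcal G$ with coefficients of degree at most $n+d-1$. The same bound holds for $s_n-f_n$ in terms of $\mathcal G$ and the $H_{r1},H_{r2}$. Moreover $J\ne M$. Thus $J$ and $J_l$ have embedded primes, and discarding the embedded components removes the doubly exponential behavior of this membership problem.*

*Proof:* The element $c'$ has degree $n-1$ and is one of the listed generators of $T_1$. Hence $fc_2b_2^dc'\in\mathcal G$. The first assertion follows from the identity
$$sc_1c'=c'\,h_{01}+b_1^dc'\,h_{13}+b_1^dc'\,h_{02}+b_1^d\,(fc_2b_2^dc').$$
The second follows from
$$s_n-f_n=sc_1c'+H_{n1}-H_{n2}+(c_{n-1,1}-c_{n-1,4})\sum_{r=1}^{n-1}c_{r1}\cdots c_{n-2,1}H_{r1}.$$

Finally, map $R$ to $k[\epsilon]/(\epsilon^2)$ by sending $f,c_2,c_3,b_1,b_4$ to $1$, sending $b_2$ to $\epsilon$, and sending all other variables to $0$. By $(*)$ this map kills $J$. It sends $fc_2b_2e\in M$ to $\epsilon\ne0$. ∎

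The shape of the formula in Theorem 2.2 shows that no other element of $M$ is hard either.

**Theorem 2.5:** *There is a constant $\kappa$, depending on $d$ and $k$ but not on $n$, such that every $\phi\in M$ can be written as $\sum_{\gamma\in\mathcal G}a_\gamma\gamma$ with $\deg(a_\gamma\gamma)\le\deg\phi+\kappa$ for all $\gamma$.*

*Proof:* Write $R^\circ,M^\circ,\mathcal G^\circ$ for $R,M,\mathcal G$ in the case $n=2$, and put $K^\circ=M^\circ+mR^\circ$. Then $\mathcal G^\circ\subseteq\mathcal G$, and $R$ is free over $R^\circ$ on the monomials $\mu$ in the remaining variables.

Choose $\kappa$ so that the asserted bound holds in $R^\circ$, both for $M^\circ$ with generators $\mathcal G^\circ$ and for $K^\circ$ with generators $\mathcal G^\circ\cup\{m\}$. Such a $\kappa$ exists: express a Gröbner basis for a degree-compatible order in terms of the generators, and use the division algorithm.

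The ideals $p_{-4},\dots,p_1$ and $A_2$ are extended from $R^\circ$. Theorem 2.2 for $n=2$ and Lemma 1.2 therefore give
$$M^\circ R=K^\circ R\cap A_2,\qquad M=K^\circ R\cap(A_2+U),$$
where
$$U=\sum_{j=2}^{n-1}c_{21}\cdots c_{j-1,1}(D_j+c_{j1}B_j).$$

Define an $R^\circ$-linear map $\pi:R\to R$ as follows. Given $\mu$, let $r\ge2$ be least with $\mu\notin C_r$. For $j=2,\dots,r-1$ in turn, replace each factor $c_{ji}$ by $c_{j1}$, and then each factor $b_{ji}$ by $1$. The result is $\pi(\mu)$.

Each single replacement changes the monomial by a multiple of a listed generator of $U$ and does not raise its degree. So $\mu-\pi(\mu)$ is a sum of such multiples, each of degree at most $\deg\mu$. Also $\pi(U)=0$, because the two terms of a monomial multiple of a generator of $U$ have the same $r$ and the same image.

Now let $\phi=\sum\phi_\mu\mu\in M$, so that all $\phi_\mu\in K^\circ$, and write
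$$\phi=\pi(\phi)+\sum_\mu\phi_\mu\,(\mu-\pi(\mu)).$$
Here $\pi(\phi)\in K^\circ R\cap A_2=M^\circ R$ and $\deg\pi(\phi)\le\deg\phi$. So $\pi(\phi)$ has a representation of the required kind, obtained one coefficient at a time.

In the sum, express each $\phi_\mu$ in terms of $\mathcal G^\circ\cup\{m\}$. The terms involving $\mathcal G^\circ$ satisfy the bound. In the terms involving $m$, expand $\mu-\pi(\mu)$ as above. These terms satisfy the bound as well, because $m$ times each listed generator of $U$ belongs to $\mathcal G$. ∎
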